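# Onset of order in the two-species Vicsek model: A stable liquid and solvable parallel flocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-species Vicsek model (TSVM), particles align with their own species and anti-align with the other. Simulations show parallel flocking (PF) and anti-parallel flocking (APF) bands, and a transition resembling that of the one-species model. We analyze the onset of order in the kinetic equation of the TSVM. This equation assumes molecular chaos but keeps the discrete time step, all multi-particle collisions and all angular harmonics. The outcome is governed by an explicit Landau coefficient $a$, which tends to $0.742$ in the dilute limit and diverges in the dense limit. At high density we prove that the uniform APF liquid is linearly stable against every wave vector immediately beyond threshold. The banding instability of the one-species model is then absent, although it survives for $a<1$. In a long channel we obtain the PF states in closed form, at leading order in their amplitude, and solve their stability problem. They can be stable only for $4/3<a<2$ and only in a bounded density window, where the APF liquid is stable too.

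## I. Introduction

Self-propelled particles that align with their neighbors can move collectively over distances far larger than their interaction range. The Vicsek model (VM) [1] is the standard example. Its kinetic theories predict that the uniform ordered state is unstable just beyond threshold [2,3], and the transition proceeds through a coexistence region of traveling bands [4]. The instability arises because the threshold depends on the density. It disappears from the kinetic theory of metric-free models, where this dependence is absent [10].

Mixtures allow further kinds of order [5]. In Ref. [6], Chatterjee, Mangeat, Woo, Rieger and Noh introduced the TSVM and simulated it. They found a VM-like transition, with bands of the two species traveling in the same direction (PF) or in opposite directions (APF). PF occurred only at low density within the coexistence region, which they explained by an approximate packing argument. Its dwell time grew so fast with system size that a power law and an exponential could not be told apart.

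In Ref. [7], PF and APF states were studied in a two-species active Ising model. In Ref. [8], the linear stability of uniform states in a continuous-time mixture was computed numerically from a truncated mode hierarchy. In the continuum theory of Ref. [9], the uniform anti-flocking state is unstable at onset, as in the VM. To our knowledge, no analytical stability theory of PF bands is available.

We therefore ask: (a) Must the APF liquid be unstable at onset? (b) What is the profile of a PF state? (c) When is it stable? (d) How does it decay?

We will show that the answer to (a) is no, although the threshold depends on the density. We answer (b)–(d) for PF states of small amplitude. Section II defines the kinetic equation, Sec. III treats the liquid and the bands, Sec. IV treats the decay of PF, and Sec. V discusses the scope of the results.

## II. Model

Particle $i$ has a heading $\theta_i$ and a species label $s_i=\pm1$, and the two populations are equal. Following Ref. [6], set $\alpha_i=\theta_i$ for species A and $\alpha_i=\theta_i+\pi$ for species B. With $\mathbf e(\alpha)=(\cos\alpha,\sin\alpha)$, the dynamics is

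$$
\alpha_i^{t+1}=\arg\sum_{j\in\mathcal N_i}e^{\mathrm i\alpha_j^t}+\eta\xi_i^t,\qquad
\mathbf r_i^{t+1}=\mathbf r_i^t+s_iv_0\,\mathbf e(\alpha_i^{t+1}).
\tag{1}
$$

Here $\mathcal N_i$ contains all particles within distance $R_0$, including $i$ itself. The noise $\xi_i^t$ is uniform in $[-\pi,\pi]$, and $0<\eta<1$.

We assume molecular chaos, as in Ihle's theory of the VM [3]. The distributions $f_\pm$ of the two species, in units of a density $\rho_c$, then obey

$$
f_s(\mathbf r+sv_0\mathbf e(\alpha),\alpha,t+1)=f_s^*(\mathbf r,\alpha,t)
\equiv\int\mathcal K(\alpha|\alpha')f_s(\mathbf r,\alpha',t)\,d\alpha'.
\tag{2}
$$

The kernel $\mathcal K$ applies rule (1) to a particle of angle $\alpha'$. The angles of its other neighbors form a Poisson process of intensity $M\tilde f$, where $M=\pi R_0^2\rho_c$ and $\tilde f$ is the average of $f_++f_-$ over the interaction disc. All our results concern Eq. (2).

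Let $\eta_j=\sin(j\pi\eta)/(j\pi\eta)$, let $J_j=J_j(q)$ be Bessel functions, and write $[\![\Psi]\!]=\int_0^\infty \Psi\,e^{M(J_0-1)}dq/q$. We will need

$$
\begin{aligned}
&\sigma_j=j\eta_j[\![J_j]\!],\qquad \tau_j=j\eta_jM[\![J_0J_j]\!],\qquad \lambda_j=\sigma_j+\tau_j,\\
&\beta_1=-\eta_1[\![(2M+M^2J_0)J_1J_2]\!],\qquad \beta_2=\eta_2[\![(2M+M^2J_0)J_1^2]\!],\\
&\beta_3=-\tfrac12\eta_1[\![(3M^2+M^3J_0)J_1^3]\!],\qquad \zeta=\eta_1M[\![J_1J_2]\!].
\end{aligned}
\tag{3}
$$

The gas loses stability at $\lambda_1=1$ (Appendix A), which is the VM threshold [3] for the total density. We choose $\rho_c$ to be this threshold and set $\mu=\rho/\rho_c-1$. Along the threshold line, define

$$
\gamma=M\frac{\partial\lambda_1}{\partial M}\bigg|_\eta,\quad
Q=\frac{\beta_2}{1-\lambda_2},\quad
a=-\frac{\beta_3+\beta_1Q}{\gamma},\quad
\chi_\pm=Q\pm\frac{\zeta}{(2-\tau_1)(1-\sigma_2)}.
\tag{4}
$$

These are continuous functions of $M$ alone, and $\gamma>0$. Appendix A gives

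$$
a\to\frac{4\pi}{3(4-\pi)(16-3\pi)}\approx0.742\quad(M\to0),\qquad
a\simeq\frac M2,\quad \chi_\pm=O(\sqrt M)\quad(M\to\infty).
\tag{5}
$$

Every value of $a$ above $0.743$ is thus realized somewhere on the threshold line.

## III. Collective motion and phase diagram

**Order parameters** – Introduce the harmonics

$$
g_j=\int e^{\mathrm ij\alpha}(f_++f_-)\,d\alpha,\qquad h_j=\int e^{\mathrm ij\alpha}(f_+-f_-)\,d\alpha.
$$

Write $g_0=1+\delta$, $h_0=\sqrt2\,u$ and $g_1=m+\mathrm iw$. Thus $\delta$ is the excess density and $u$ measures the composition. The APF and PF order parameters of Ref. [6] are $V_a=|\langle g_1\rangle|/\langle g_0\rangle$ and $V_s=|\langle h_1\rangle|/\langle g_0\rangle$, where brackets denote spatial averages.

**Hydrodynamic equations** – Consider fields that depend on $x$ only, with $\mu=O(\epsilon^2)$ and gradients of order $\epsilon$. Measure time in units of $1/\gamma$ and length in units of $\sqrt{\nu/\gamma}$, and define

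$$
\nu=\frac{v_0^2}{4}\Big(\frac1{1-\sigma_2}-\frac12\Big)+\frac{\tau_1R_0^2}{8},\qquad
D=\frac{v_0^2}{2\nu}\Big(\frac1{\tau_1}-\frac12\Big),\qquad
c=\frac{v_0}{\sqrt{2\gamma\nu}}.
$$

All three are positive. In terms of $B=\delta-u^2-m^2$, Appendix B derives

$$
\begin{aligned}
\partial_tu+c\,\partial_xm&=0,\\
\partial_tm+c\,\partial_xu&=F\equiv\partial_x^2m+Gm,\\
\partial_tw&=\partial_x^2w+Gw,\\
\partial_tB&=D\,\partial_x^2(B+\chi_-m^2-\chi_+w^2)-2mF,
\end{aligned}
\tag{6}
$$

where $G=\delta-a(m^2+w^2)$. Here $u,m,w=O(\epsilon)$ and $B=O(\epsilon^2)$. The omitted terms are smaller than the retained right-hand sides by a factor $\epsilon$.

In the VM, the divergence of the polarization changes the total density directly. The resulting feedback is quadratic, so it beats the cubic saturation near threshold. In the TSVM the same divergence changes only the composition, and the total density responds through the product $um$. The feedback is therefore cubic and competes on equal terms with $a$.

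**Liquid** – The uniform ordered state has $h_j=0$ and a polarization $\mathbf m_0=(m,w)$ with $\mu=am_0^2+O(m_0^4)$. It is an APF state.

> **Result 1.** If $a>\max(1,\chi_+)$, there is a $\mu_0>0$ such that, for $0<\mu<\mu_0$, the APF liquid is a linearly stable solution of Eq. (2) in the infinite plane: every mode with $\mathbf k\ne0$ decays. This holds for all sufficiently large $M$, at any $v_0>0$. If $a<\max(1,\chi_+)$, the liquid is unstable at onset. This holds for all sufficiently small $M$.

To see where the criterion comes from, linearize Eq. (6) about $(m,w)$ with wave number $k$. At leading order, two growth rates describe sound:

$$
\Omega=\pm\mathrm ick-\tfrac12\big[k^2+2(a-1)m^2\big].
\tag{7}
$$

The other two belong to the perturbations of $(w,B)$. They are the eigenvalues of

$$
\begin{pmatrix}-k^2-2aw^2& w\\ 2D\chi_+k^2w+4am^2w&-Dk^2-2m^2\end{pmatrix},
\tag{8}
$$

whose determinant is $k^2[Dk^2+2m^2+2D(a-\chi_+)w^2]$.

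For $a<1$, long sound waves grow. Their crests are A-rich when they move along $\mathbf m_0$ and B-rich when they move against it, so they are incipient APF bands. For $a<\chi_+$, long modulations perpendicular to $\mathbf m_0$ grow.

Equations (7) and (8) are not uniform in the limit $k\ll m_0$. Appendix C proves stability for all wave vectors.

**Moving bands** – Now take a periodic channel of scaled length $L=O(1/\epsilon)$ and fixed width. Modes that vary across the channel decay at a rate of order one (Appendix A), so Eq. (6) applies. Write

$$
m=\psi_+(x-ct,t)+\psi_-(x+ct,t),\qquad u=\psi_+-\psi_-.
$$

Sound circles the channel in a time of order $1/\epsilon$, whereas the right-hand sides of Eq. (6) act over times of order $1/\epsilon^2$. At leading order we may therefore average over the fast motion, as is usual for counter-propagating waves [11]:

$$
2\,\partial_t\psi_\pm=\langle F\rangle_\pm .
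\tag{9}
$$

The average $\langle\cdot\rangle_\pm$ is taken at fixed $x\mp ct$. The equations for $w$ and $B$ are averaged at fixed $x$. Conservation of each species imposes

$$
\langle\psi_+\rangle=\langle\psi_-\rangle,\qquad \langle B+2\psi_+^2+2\psi_-^2\rangle=\mu.
\tag{10}
$$

A PF state is a wave $\psi_+=r(x-ct)$ of zero mean, with $\psi_-=w=0$ and constant $B=-\omega$. With $b=2-a$ and $S=\langle r^2\rangle$, it satisfies

$$
r''-\omega r+br^3=0,\qquad \mu=2S-\omega.
\tag{11}
$$

For $b>0$, the solutions with $n$ bands of each species are

$$
\begin{gathered}
r=\kappa\sqrt{2p/b}\;\mathrm{cn}\big(\kappa(x-ct)\,|\,p\big),\qquad \kappa=4nK/L,\\
\omega=\kappa^2(2p-1),\qquad bS=2\kappa^2(E/K-1+p).
\end{gathered}
\tag{12}
$$

Here $K$ and $E$ are the complete elliptic integrals of parameter $p\in(0,1)$.

The regions $r>0$ are A-rich, the regions $r<0$ are B-rich, and the total density peaks in both. Since $h_1\simeq h_0g_1$, we have $V_a=0$ and $V_s=\sqrt2\,S$. PF order is thus of order $\epsilon^2$, while APF order is of order $\epsilon$. This agrees with the observation in Ref. [6] that PF is the weaker order.

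For $n=1$, the nonzero Fourier coefficients of $r$ occur at $k=2\pi j/L$ with $j$ odd:

$$
r_k=\frac{2\pi}{L}\sqrt{\frac2b}\;\mathrm{sech}\frac{j\pi K(1-p)}{2K(p)}.
$$

> **Result 2.** In the averaged equations, every PF state with $a\ge2$ or $n\ge2$ is unstable. Apart from marginal cases, the state (12) with $n=1$ is linearly stable, up to translation, if and only if the following three conditions hold:
>
> (i) $2E<K$;
>
> (ii) $(2p-1)(1-2E/K)<\tfrac32a-2$;
>
> (iii) for every odd harmonic $k$,
> $$(k^2+3aS-\mu)(2Dk^2+S)>r_k^2\big[2a(k^2+\omega)/b-4D\chi_-k^2\big].$$
>
> The conditions hold on a nonempty interval of $p$ whenever $4/3<a<2$ and $\chi_-\ge-2a$. They also do so for any $\chi_-$ if $a$ is close enough to $2$ from below.

The proof is given in Sec. IV and Appendix D. By Eq. (5) and continuity, the last statement shows that Eq. (2) has parameter ranges with stable PF.

**Phase diagram** – Condition (i) means $p>p_*\approx0.8261$, the well-known root of $K=2E$, at which $K\approx2.321$. Beyond $p_*$, the left side of (ii) increases from $0$ to $1$. Stability therefore requires $4/3<a<2$ and $p_*<p<p_2(a)$, where $p_2<1$ turns (ii) into an equality.

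The density increases with $p$ on this interval (Appendix D). Stable PF is thus confined to a bounded density window, with lower edge

$$
\mu_*=\frac{a}{2-a}\,\frac{16K(p_*)^2(2p_*-1)}{L^2}\approx\frac{56.2\,a}{(2-a)L^2}.
\tag{13}
$$

Condition (iii) can restrict the window further. The table summarizes the regimes, for a liquid ordered along the channel.

| Range of $a$ | APF liquid near onset | Small-amplitude PF |
|---|---|---|
| $a<1$, including the dilute limit | unstable if $2(1-a)m_0^2>(2\pi/L)^2$ | unstable |
| $1<a<4/3$ | stable | unstable |
| $4/3<a<2$ | stable | stable when (i)–(iii) hold |
| $a\ge2$, including the dense limit | stable | unstable |

Whenever PF is stable, the APF liquid is stable too.

## IV. PF-APF transitions

The averaged equations, linearized about a PF state, split into three independent problems. Each gives one condition of Result 2 and one way of losing PF.

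**Transverse order** – A mode of $w$ grows at the rate $-k^2+\langle G\rangle$, where

$$
\langle G\rangle=\mu-aS=bS-\omega.
$$

Multiplying Eq. (11) by $r$ and averaging gives

$$
(bS-\omega)S=\langle r'^2\rangle-b\big(\langle r^4\rangle-S^2\big).
$$

This is positive for $b\le0$, so PF is unstable for $a\ge2$. For $b>0$, Eq. (12) gives $bS-\omega=\kappa^2(2E/K-1)$, which yields condition (i). Below $\mu_*$, APF order grows across the channel.

**Band competition** – Perturb $\psi_+$ by $\phi$. By Eq. (10), $\psi_-$ changes by $\langle\phi\rangle$ and $B$ by $-4\langle r\phi\rangle$. Hence

$$
2\Omega\phi=\mathcal L\phi-4r\langle r\phi\rangle+\big[(3b-4)r^2-\omega\big]\langle\phi\rangle,\qquad
\mathcal L=\partial_x^2-\omega+3br^2.
\tag{14}
$$

Appendix D solves this problem and obtains condition (ii). When (ii) fails, one band grows at the expense of the other, and APF order appears along the channel.

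**Reflection** – A left-moving perturbation $l\,e^{\mathrm ik(x+ct)}$ of $\psi_-$ resonates with the static perturbation $\hat B\,e^{2\mathrm ikx}$ of $B$, through the harmonic $r_k$. Using $Gr=-r''$ in the averages, we find

$$
\begin{aligned}
2\dot l&=-(k^2+3aS-\mu)\,l+r_k\hat B,\\
\dot{\hat B}&=\big[4a(r^3)_k-8D\chi_-k^2r_k\big]\,l-(4Dk^2+2S)\hat B.
\end{aligned}
\tag{15}
$$

Condition (i) implies $\mu<aS$, so the trace is negative. Since $b(r^3)_k=(k^2+\omega)r_k$, positivity of the determinant is condition (iii). All remaining modes of $\psi_-$ and $B$ with $k\neq0$ are uncoupled and decay.

**Dwell time** – Suppose that (ii) and (iii) hold at $p_*$. Just above $\mu_*$, the only weakly damped mode is the uniform part of $w$. It enters the band problem solely through the replacement $\mu\to\mu-aw^2$.

The averaged equations therefore have an exact mixed solution, made of the profile (12) at $p=p_*$ and $w^2=(\mu-\mu_*)/a$. Appendix D gives $dS/d\mu=1/[2(a-1)]$ at $p_*$. Eliminating the faster modes, we obtain

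$$
\dot w=-\frac{2-a}{2(a-1)}\,(\mu-\mu_*-aw^2)\,w.
\tag{16}
$$

The mixed solution is the saddle that bounds the basin of PF.

An estimate of the dwell time needs one further assumption, which we do not derive. Suppose that the $N$ particles add white noise of variance $\Sigma/N$ per unit time to Eq. (16), and that the state stays uniform across the channel. Kramers' formula [19] then gives, when the right-hand side is large,

$$
\ln\tau_{\rm PF}\simeq\frac{(2-a)\,N\,(\mu-\mu_*)^2}{4a(a-1)\,\Sigma}.
\tag{17}
$$

Under this assumption, the dwell time at fixed length grows exponentially with the channel width.

## V. Discussion

The kinetic theory of the TSVM differs qualitatively from that of the VM. Banding at onset occurs in the dilute limit, in line with Refs. [6,9], but it is not universal. At high density, APF order grows continuously from zero along a branch that is linearly stable in the infinite plane. At intermediate densities, PF exists as an explicit stable wave alongside the APF liquid, and the limits of its density window follow from the dynamics.

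Result 1 is proved for the untruncated equation (2). Result 2 is exact for the averaged equations, which are the leading order of a systematic expansion as $L\to\infty$. We have not bounded the remainder of that expansion. Equation (17) rests on the additional noise assumption.

Our PF states are weak modulations with one band per species, and their window shrinks as $L^{-2}$. The arrays of dense bands seen in Ref. [6] lie outside the expansion. Linear stability of the liquid does not exclude such finite-amplitude states.

Molecular chaos is expected to be accurate for $v_0\gg R_0$ and to fail at small speed [13]. Our boundaries should therefore not be compared quantitatively with the simulations at $v_0=R_0/2$. Fluctuations may also restore a discontinuous transition in very large systems [14]. Simulations at large speed, scanning $M$ along the threshold line, would test the predicted regimes.

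## Appendix A: Collision operator

For $Z=|Z|e^{\mathrm i\Phi}$, the coefficient of $z^j$ in $\exp[\frac q2(zZ-\bar Z/z)]$ is $J_j(q|Z|)e^{\mathrm ij\Phi}$. Also, $j\int_0^\infty J_j(q|Z|)\,dq/q=1$ for $j\geq1$. When $Z$ is the sum in Eq. (1), the exponential factorizes over the particles. The Poisson average then gives

$$
h_j^*=j\eta_j\int_0^\infty\frac{dq}q\,[z^j]\Big(\sum_nh_nJ_nz^n\Big)\exp\Big(M\sum_n\tilde g_nJ_nz^n-M\tilde g_0\Big).
\tag{A1}
$$

For $g_j^*$, replace $h_n$ by $g_n$ in the prefactor. The densities $g_0$ and $h_0$ are unchanged by collisions.

About the gas, the linearized collision multiplies $h_j$ by $\sigma_j$ and $g_j$ by $\sigma_j+2\tau_jJ_1(kR_0)/(kR_0)$.

Let $W_n$ be the length of an isotropic walk of $n$ unit steps, with $n$ Poisson distributed with mean $M$. Let $H_j(W)$ be the mean of $\cos j\Phi$ for $\Phi=\arg(1+We^{\mathrm i\psi})$, with $\psi$ uniform. Then

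$$
\sigma_j=\eta_j\,\mathbb E H_j(W_n),\qquad \tau_j=\eta_jM\,\mathbb E H_j(W_{n+1}),\qquad \lambda_1=\eta_1\,\mathbb E W_{n+1}.
$$

The mean length of a walk increases with its number of steps, so $\gamma>0$ and the threshold is unique.

We next show that $|H_j|\le H_1$.

For $W>1$, the density of $\Phi$ is $(1+\varrho)/2\pi$, where $\varrho=\cos\Phi/\sqrt{W^2-\sin^2\Phi}$ decreases on $[0,\pi]$. Integration by parts gives

$$
H_j=\frac1\pi\int_0^\pi\frac{\sin j\Phi}{j}\,(-\varrho')\,d\Phi.
$$

The claim follows from $|\sin j\Phi|\le j\sin\Phi$.

For $W=\sin\varphi<1$, the Weber–Schafheitlin integral [15] gives $H_j={}_2F_1(j/2,-j/2;1;W^2)$. As a function of $\varphi$, it solves $(\tan\varphi\,H_j')'+j^2\tan\varphi\,H_j=0$. The ratio $y=H_j/H_1$ then solves

$$
(\Pi y')'+(j^2-1)\Pi y=0,\qquad \Pi=\tan\varphi\,H_1^2.
$$

Set $p=W^2$ and $p'=1-p$. Since $H_1=2E/\pi$,

$$
\sin\varphi\cos\varphi\,(\ln\Pi)'=1-2p'(K/E-1).
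$$

The identity $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=\sqrt{p'}$ implies

$$
E/K=\langle\mathrm{dn}^2\rangle\ge\sqrt{p'}.
\tag{A2}
$$

Hence $\Pi$ increases. By Sonin's argument, $y^2+y'^2/(j^2-1)$ then decreases from its initial value $1$, and so $|y|\le1$.

It follows that $|\sigma_j|+|\tau_j|\le\lambda_1|\eta_j|/\eta_1<\lambda_1$ for $j\ge2$. At threshold and $k=0$, only the four modes $g_0,h_0,g_{\pm1}$ are critical.

For $k\ge k_0>0$ and $\lambda_1\le1$, the linearized collision fixes isotropic functions and uniformly contracts their orthogonal complement in $L^2$. Streaming is unitary and leaves only a fraction $|J_0(kv_0)|<1$ of an isotropic function isotropic. Two successive time steps therefore form a strict contraction, uniformly in $k\ge k_0$.

Finally we derive Eq. (5). For $M\to0$, use

$$
\int_0^\infty J_iJ_j\,\frac{dq}q=\frac{2\sin[(i-j)\pi/2]}{\pi(i^2-j^2)},
$$

whose limit for $i=j$ is $1/(2j)$. This gives

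$$
\gamma\simeq1-\eta_1\simeq\Big(\frac4\pi-1\Big)M,\quad
1-\lambda_2\simeq\Big(\frac{16}\pi-3\Big)M,\quad
\beta_1\simeq-\frac{4M}{3\pi},\quad \beta_2\simeq M,\quad \beta_3=O(M^2).
$$

For $M\to\infty$, the integrals concentrate at small $q$, with weight $e^{-Mq^2/4}$. We find $\eta_1\simeq2/\sqrt{\pi M}$ and

$$
\gamma\to\tfrac12,\quad \beta_1\to-\tfrac14,\quad \beta_3\simeq-\tfrac M4,\quad
\beta_2\simeq\tfrac12\eta_2M=O(\sqrt M),\quad \lambda_2,\sigma_2,\zeta\to0.
$$

Substitution into Eq. (4) gives Eq. (5).

## Appendix B: Hydrodynamic equations

We work in the original units. Let $\mathcal D=\partial_t+sv_0\cos\alpha\,\partial_x$, $\Delta f=f^*-f$ and $\bar f=(f+f^*)/2$, as in lattice Boltzmann theory. Equation (2) reads

$$
\Delta f_s=2\tanh(\mathcal D/2)\bar f_s=\mathcal D\bar f_s+O(\mathcal D^3\bar f_s).
$$

Its moments are

$$
\partial_t\bar g_j+\frac{v_0}2\partial_x(\bar h_{j-1}+\bar h_{j+1})=\Delta g_j,
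\tag{B1}
$$

together with the same equation with $g$ and $h$ interchanged.

The orders are $h_0,g_1=O(\epsilon)$ and $\delta,h_1,g_2,h_2=O(\epsilon^2)$. Higher harmonics are $O(\epsilon^3)$. The omitted $\mathcal D^3$ term is $O(\epsilon^4)$ in the equations for $h_0,g_1,h_2$, and $O(\epsilon^5)$ in those for $\delta,h_1,g_2$.

Expanding Eq. (A1) at $\lambda_1=1$ gives

$$
\begin{aligned}
\Delta g_1&=\gamma\delta g_1+\beta_1g_2g_{-1}+\beta_3|g_1|^2g_1+\tfrac18\tau_1R_0^2\partial_x^2g_1+O(\epsilon^4),\\
\Delta h_1&=-\tau_1(h_1-h_0g_1)-\zeta h_2g_{-1}+O(\epsilon^4),\\
\Delta g_2&=(\lambda_2-1)g_2+\beta_2g_1^2+O(\epsilon^3),\\
\Delta h_2&=(\sigma_2-1)h_2+O(\epsilon^3).
\end{aligned}
$$

At order $\epsilon^2$, Eq. (B1) requires $\Delta g_2=0$ and $\Delta h_2=\frac{v_0}2\partial_xg_1$. Hence

$$
g_2=Qg_1^2,\qquad h_2=-\frac{v_0\,\partial_xg_1}{2(1-\sigma_2)},\qquad \bar h_2=h_2+\frac{v_0}4\partial_xg_1.
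$$

Inserting these into the equations for $h_0$ and $\bar g_1=m+\mathrm iw$ gives the first three lines of Eq. (6).

The density current is $v_0\,\mathrm{Re}\,\bar h_1$, where

$$
\bar h_1=h_0g_1-\Big(\frac1{\tau_1}-\frac12\Big)\Delta h_1-\frac\zeta{\tau_1}h_2g_{-1}.
$$

At order $\epsilon^3$, Eq. (B1) gives

$$
\mathrm{Re}\,\Delta h_1=\partial_t(h_0m)+\frac{v_0}2\partial_x(\delta+\mathrm{Re}\,g_2)
=\frac{v_0}2\partial_x\big[B+Q(m^2-w^2)\big].
$$

In scaled units, the continuity equation becomes

$$
\partial_t\delta+2c\,\partial_x(um)=D\,\partial_x^2(B+\chi_-m^2-\chi_+w^2).
$$

Subtracting the identity $\partial_t(u^2+m^2)+2c\,\partial_x(um)=2mF$ gives the last line of Eq. (6).

## Appendix C: Stability of the liquid

Since $\gamma>0$ and the noncritical modes are damped, the implicit function theorem gives a uniform branch that is analytic in $\mathbf m_0$. Its linearized map differs from that of the critical gas by $O(m_0)$, uniformly in $\mathbf k$. By Appendix A, only four eigenvalues at small $k$ remain to be checked.

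These eigenvalues form an isolated group, to which analytic perturbation theory applies [16]. Their logarithms are the roots of a polynomial

$$
\Omega^4+A_3\Omega^3+A_2\Omega^2+A_1\Omega+A_0,
$$

whose coefficients are analytic in $(\mathbf k,\mathbf m_0)$.

The coefficients are invariant under joint rotations and reflections. They are also invariant under species exchange, which reverses $\mathbf m_0$ alone. They are therefore real power series in

$$
X=k^2,\qquad P=2m_0^2,\qquad Y=2(\mathbf k\cdot\mathbf m_0)^2\le XP.
$$

At $k=0$, the two conserved densities and the direction of order supply three independent neutral modes. Three roots are thus $O(k)$. As the coefficients are even in $k$, we get $A_2,A_1=O(k^2)$ and $A_0=O(k^4)$.

Give $X$ and $P$ weight one and $Y$ weight two. Equations (7) and (8) determine the terms of lowest weight:

$$
\begin{aligned}
A_3&\simeq(2+D)X+aP,\qquad A_2\simeq c^2X,\\
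A_1&\simeq c^2\big[(1+D)X^2+aPX-(a-1)Y\big],\\
A_0&\simeq c^2X\big[DX^2+Y+D(a-\chi_+)(PX-Y)\big].
\end{aligned}
$$

Assume $a>\max(1,\chi_+)$. These four expressions are then positive. By the orders of vanishing just established, their relative errors are $O(X+P)$, uniformly in $k/m_0$ and in direction.

By the Routh–Hurwitz criterion, it remains to prove that

$$
\mathcal H=A_1A_2A_3-A_1^2-A_0A_3^2>0.
$$

First take $Y=0$, so that $\mathbf k$ lies along $x$ and $\mathbf m_0$ along $y$. The reflection $y\to-y$, combined with species exchange, separates $(u,m)$ from $(w,\delta)$. The quartic factorizes exactly into

$$
\Omega^2+X\Omega+c^2X\qquad\text{and}\qquad
\Omega^2+[(1+D)X+aP]\Omega+DX[X+(a-\chi_+)P],
$$

up to factors $1+O(X+P)$ in each coefficient. This uses the fact that at $k=0$ the first block has two neutral modes and the second has one. Both quadratics are stable, so $\mathcal H|_{Y=0}>0$.

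For general $Y$, we have $\mathcal H=O(k^4)$. Its part of lowest weight, namely four, is

$$
c^4\big[(1+D)X^2+aPX-(a-1)Y\big]\big[X^2+(a-1)Y\big].
$$

Every higher monomial that contains $Y$ is $O\big(YX(X+P)^2\big)$. Therefore

$$
\mathcal H-\mathcal H|_{Y=0}=c^4(a-1)Y\big[DX^2+aPX-(a-1)Y\big]+O\big(YX(X+P)^2\big).
$$

The bracket is at least $X(DX+P)$, so this difference is nonnegative for small $X$ and $P$. This proves stability.

If $a<\max(1,\chi_+)$, take $k/m_0$ small and fixed and let $m_0\to0$. Equation (7) or (8) then gives a growing mode.

## Appendix D: Stability of the bands

Rescale so that $\kappa=1$. Then $\omega=2p-1$ and $\omega^2+4pp'=1$. The operator $\mathcal L$ is a Lamé operator with period $2K$.

Its five highest periodic or antiperiodic eigenvalues are known [17]:

| Eigenvalue | Eigenfunction | Under a shift by $2K$ |
|---|---|---|
| $\omega+2\sqrt{1-pp'}$ | in $\mathrm{span}\{1,r^2\}$ | even |
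| $3p$ | $\mathrm{cn}\,\mathrm{dn}$ | odd |
| $0$ | $\mathrm{sn}\,\mathrm{dn}$ | odd |
| $-3p'$ | $\mathrm{sn}\,\mathrm{cn}$ | even |
| $\omega-2\sqrt{1-pp'}$ | in $\mathrm{span}\{1,r^2\}$ | even |

The first Bloch band lies between the first two eigenvalues and is positive. For $n\ge2$, it contains an admissible eigenfunction with Floquet multiplier different from $\pm1$. This function is orthogonal to $1$ and $r$, so it is a growing solution of Eq. (14).

From now on let $n=1$, and assume condition (i). Define

$$
y=E/K-p',\qquad Z=\omega y+2pp'=\tfrac12-\omega\big(\tfrac12-E/K\big).
$$

Then $bS=2y$ and $0<Z<1/2$, and condition (ii) reads $b<4Z/3$. Condition (i) and Eq. (A2) give $p'<1/4$, and hence $y\ge\sqrt{p'}-p'\ge p'$.

**Modes even under the shift** – Here $\langle r\phi\rangle=0$. Equation (11) has the first integral

$$
r'^2=\omega r^2-\tfrac b2r^4+I,\qquad bI=2pp'.
$$

It gives $\mathcal Lr^2=3\omega r^2+2I$. The operator in Eq. (14) therefore preserves $\mathrm{span}\{1,r^2\}$, on which its matrix is

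$$
\begin{pmatrix}-2\omega&2I-\omega S\\6b-4&3\omega+(3b-4)S\end{pmatrix}.
$$

On the orthogonal complement it equals $\mathcal L$ and is negative.

The determinant of the matrix is $8Z/b-6$, which is positive exactly when (ii) holds. The trace is $[b(\omega+6y)-8y]/b$. We have $\omega Z\le y+2pp'\le3y$ and $6yZ\le3y$. Under (ii), these bounds give $b(\omega+6y)<8y$, so the trace is negative.

**Modes odd under the shift** – Here $\langle\phi\rangle=0$, and the operator $\mathcal L-4r\langle r\,\cdot\rangle$ is self-adjoint. On functions odd in $x$ it equals $\mathcal L$, with the translation mode at zero and all other eigenvalues negative.

On functions even in $x$, $\mathcal L$ is invertible and has one positive eigenvalue. The negative rank-one term removes this eigenvalue exactly when $4\langle r\mathcal L^{-1}r\rangle>1$. This is the slope criterion familiar from solitons and from patterns with a conservation law [12,18].

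Differentiating Eq. (11) at fixed $L$ gives $\mathcal L\,\partial_\omega r=r$. The criterion is thus $2\,dS/d\omega>1$, which is equivalent to $d\mu/d\omega>0$.

Use $dK/dp=Ky/(2pp')$ and $d(Ky)/dp=K/2$ in Eq. (12). They give $d\omega/dp>0$ and

$$
b\,\frac{dS}{d\omega}=\frac{y^2+pp'}{Z}\ge Z.
$$

The last step is the Cauchy–Schwarz inequality $Z^2\le(\omega^2+4pp')(y^2+pp')$. Condition (ii) therefore implies $2\,dS/d\omega>3/2$. These modes are stable, and $\mu$ increases with $p$.

At $p_*$ we have $y=\omega/2$, so $b\,dS/d\omega=1/2$. This gives the value $dS/d\mu=1/[2(a-1)]$ used in Eq. (16).

**The window is nonempty** – For $a>4/3$, condition (ii) holds just above $p_*$. By (i), the left side of (iii) exceeds $2aS^2+4aDk^2S$.

All terms of the Parseval sum $\langle r^4\rangle=\sum_kr_k(r^3)_k$ are nonnegative, and $\pm k$ contribute equally. Thus $r_k(r^3)_k\le\langle r^4\rangle/2$. Similarly, $r_k^2\le S/2$. For $\chi_-\ge-2a$, condition (iii) therefore follows from $\langle r^4\rangle<2S^2$.

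Equation (11) and its first integral give $\frac32b\langle r^4\rangle=2\omega S+I$. At $p_*$ this yields

$$
\frac{\langle r^4\rangle}{S^2}=1+\frac1{3(2p_*-1)^2}\approx1.78<2,
$$

and the inequality persists just above $p_*$.

For arbitrary $\chi_-$, the term in (iii) containing it is at most $2D|\chi_-|\langle r'^2\rangle=O(1/b)$. The margin $a(2S^2-\langle r^4\rangle)$ is of order $1/b^2$ and dominates as $a\to2$. This completes the proof of Result 2.
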